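# Dynamic Optimization with Side Information in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that convex dynamic optimization problems with side information can be solved to any fixed accuracy from historical sample paths alone, with data and computation polynomial in the horizon and the dimension. The unknown joint distribution may be any well-conditioned log-concave law. No simulator is needed, and no Markov, stationary or parametric structure is assumed. The method is one convex program over polynomial decision rules. We prove that rules of degree $m$ have normalized optimality gap $O(\sqrt{\log m/m})$ in every horizon and dimension. Accuracy $\epsilon$ in total dimension $n$ is thus reached with $n^{O(\epsilon^{-2}\log(1/\epsilon))}$ sample paths, and we show that every method needs $n^{\Omega(\epsilon^{-2})}$. We obtain a faster rate for multistage linear programs, and a polynomial guarantee for weakly dependent integer-valued data. The main tool is a sharp, dimension-free inequality for polynomial approximation under strongly log-concave distributions.

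## 1. Introduction

A retailer planning a season of replenishments knows the attributes of a product and the sales histories of earlier products. A storage operator knows a weather forecast and a record of past loads. Both must make a long sequence of decisions as information arrives, and neither knows the distribution of what is to come.

Formally, side information $\gamma$ is observed first. Decisions $x_1,\dots,x_T$ then alternate with random vectors $\xi_1,\dots,\xi_T$, and the goal is to solve
$$
v^*=\inf_{\pi}\ \mathbb E\Big[c\big(\pi_1(\gamma),\pi_2(\gamma,\xi_1),\dots,\pi_T(\gamma,\xi_1,\dots,\xi_{T-1});\ \xi\big)\Big].\tag{1}
$$
The distribution of $(\gamma,\xi)$ is known only through $N$ independent sample paths.

Bertsimas, McCord and Sturt (2019) sought a method for this problem that is both near-optimal and tractable over many periods. They place uncertainty sets around the sample paths, weight them by a local learning method, and prove that the optimal value converges. Their theorem concerns optimization over general policies, while their algorithm uses linear decision rules, for which no gap bound is given. The local approach also needs a great deal of data when the horizon is long.

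**Example 1.** Let the $\xi_t$ be independent standard normal variables. The first halves of two sample paths are within distance $\sqrt T/2$ with probability $e^{-\Omega(T)}$. So unless $N$ is exponential in $T$, Euclidean uncertainty sets of radius $\sqrt T/4$ can typically be told apart by mid-horizon. An unrestricted policy can then identify the training path and anticipate its remainder, although this radius already permits a constant perturbation in every period.

We ask whether a provably near-optimal policy can be computed when both data and running time are polynomial in the horizon and the dimension.

### 1.1. Contributions

We answer this question for a nonparametric class of distributions that allows dependence on the entire past. Let $n$ be the dimension of $(\gamma,\xi)$.

(a) Polynomial decision rules of degree $m$ have normalized gap $O(\sqrt{\log m/m})$ against all non-anticipative policies, uniformly in $T$ and $n$. For jointly convex costs, such as those of multistage linear programs, the rate is $O(\log m/m)$ under a slightly different normalization (Theorem 1).

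(b) For each fixed accuracy, a convex program of polynomial size built from polynomially many sample paths yields a near-optimal policy (Theorem 1). The exponent in the sample size is optimal up to a factor $\log(1/\epsilon)$ among all methods (Theorem 3).

(c) Gaussian smoothing makes a function at least as close to a low-degree polynomial under any strongly log-concave law as it does in the worst case under the Gaussian law (Theorem 2). This gives a dimension-free Jackson inequality (Corollary 1).

(d) The same method has polynomial complexity for weakly dependent integer-valued data with stagewise costs (Theorem 4).

Sections 2 and 3 give the setting and the method. Section 4 proves the main result, Section 5 treats single-period problems and the lower bound, and Section 6 treats integer-valued data. Three proofs are deferred to the Electronic Companion.

### 1.2. Comparison to related work

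Nonparametric guarantees based on Wasserstein or adapted Wasserstein distances require samples exponential in the horizon (Bertsimas et al. 2019, Backhoff et al. 2022). They hold under weaker distributional assumptions than ours. Polynomial dependence on the horizon is known for Markov data of fixed dimension (Park and Hanasusanto 2024). The on-the-fly gradient methods of Zhang and Jaillet (2025) and Cetin, Chen and Goldberg (2025) allow general dependence and long horizons, but they need a simulator that samples the future given any history. Historical paths do not provide one.

Decision rules are a standard approximation (Kuhn, Wiesemann and Georghiou 2011), and polynomial rules were proposed by Bampou and Kuhn (2011) and Bertsimas, Iancu and Parrilo (2011). Their quality in stochastic problems is usually assessed instance by instance through dual bounds. We know of no earlier convergence rate for them that is uniform in the horizon and the dimension.

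Our proofs build on three earlier ideas. Passing from noise stability to low-degree regression is classical in learning theory (Kalai et al. 2008). Backhoff et al. (2017) applied triangular couplings and transport inequalities to stochastic programs. Klartag and Putterman (2023) found the differential identities of Section 4.3 and deduced a log-convexity property for log-concave measures. We retain the curvature term in their computation and combine it with the decay produced by vanishing moments. Dimension-free polynomial approximation under log-concave laws was studied by Bizeul and Klartag (2025). To our knowledge, the Gaussian rate had not been established for general strongly log-concave laws.

## 2. Problem Setting

Write $z=(\gamma,\xi)\in\mathbb R^n$, where $n=d_\gamma+d_\xi$. The information available for decision $t$ is $z_{[t]}=(\gamma,\xi_1,\dots,\xi_{t-1})$. Side information that arrives later can be included in the $\xi_t$. A policy consists of measurable functions $\pi_t(z_{[t]})\in\mathcal X_t$, and its cost is $J(\pi)=\mathbb E\,c(\pi(z),\xi)$. Thus $J(\pi)-v^*$ measures regret on average over the side information.

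**Assumption 1 (Convexity).** The set $\mathcal X=\prod_t\mathcal X_t\subset\mathbb R^{d_x}$ is closed and convex, contains $0$, and lies in the ball of radius $R$ about $0$. The cost $c(x,\xi)$ is convex and $L_x$-Lipschitz in $x\in\mathbb R^{d_x}$. For each $x\in\mathcal X$, it is $L_\xi$-Lipschitz in $\xi$.

The piecewise linear costs of Bertsimas et al. (2019, Section 6) satisfy these conditions on $c$ whenever their recourse problems have finite values. They are also jointly convex in $(x,\xi)$.

**Assumption 2 (Conditioning).** The vector $z$ has density $e^{-\Phi}$ with $\Phi\in C^2(\mathbb R^n)$, and
$$\Sigma^{-1}\preceq\nabla^2\Phi\preceq\kappa\,\Sigma^{-1}$$
for some positive definite $\Sigma$ and some $\kappa\ge1$.

Every nondegenerate Gaussian law satisfies this with $\kappa=1$. For $\kappa>1$ the class is infinite-dimensional. Our method is not given $\Phi$, $\Sigma$ or $\kappa$.

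Let $\sigma^2$ be the largest eigenvalue of the $\xi$-block of $\Sigma$. We measure regret on the scales
$$
\Lambda=L_xR+\kappa L_\xi\sigma\sqrt{d_\xi},\qquad \Lambda'=L_xR+\kappa L_\xi\sigma\sqrt n .
$$

For example, let $x_t\in[0,1]$ be the stock after ordering, and consider the inventory cost
$$
\sum_t\Big[h(x_t-\xi_t)^++b(\xi_t-x_t)^++\psi(x_t-x_{t-1}+\xi_{t-1})\Big],
$$
where $\psi$ is a convex Lipschitz cost of ordering or returning stock. Here $L_x$, $L_\xi$ and $R$ are $O(\sqrt T)$. For bounded $\kappa$ and $\sigma$, regret $\epsilon\Lambda$ therefore means regret $O(\epsilon)$ per period, however many covariates there are.

### 2.1. Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|X\|_2=(\mathbb E|X|^2)^{1/2}$. Relative entropy is denoted by $\mathrm{KL}$. The letter $G$ denotes a standard Gaussian vector independent of everything else, and $\varphi$ is its density. The letter $C$ denotes absolute constants.

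## 3. Polynomial Decision Rules with Side Information

### 3.1. Preliminary: repairing a decision rule

Let $\mathcal P_m$ be the space of maps $p=(p_1,\dots,p_T)$ in which each coordinate of $p_t$ is a polynomial of degree at most $m$ in $z_{[t]}$. Such a rule need not be feasible. Let $\mathsf r(x)$ be obtained by clipping each coordinate of $x$ to $[-R,R]$ and then projecting onto $\mathcal X$. This acts stage by stage, so $\mathsf r\circ p$ is a policy.

Each of the two steps moves the point by at most $\operatorname{dist}(x,\mathcal X)$. Hence
$$
c(\mathsf r(x),\xi)\le\ell(x,\xi):=c(x,\xi)+2L_x\operatorname{dist}(x,\mathcal X).\tag{2}
$$
The function $\ell$ is convex and $3L_x$-Lipschitz in $x$, and it equals $c$ on $\mathcal X$. Define
$$v_m=\inf_{p\in\mathcal P_m}\mathbb E\,\ell(p(z),\xi)\ \ge v^*.$$

### 3.2. Learning the rule from data

Given sample paths $z^1,\dots,z^N$, we solve the convex program
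$$
\min_{p\in\mathcal P_m}\ \frac1N\sum_{i=1}^N\ell\big(p(z^i),\xi^i\big)\tag{3}
$$
to within $L_xR/\sqrt N$. If $\hat p$ is the solution, we use the policy $\hat\pi=\mathsf r\circ\hat p$.

**Proposition 1.** *Suppose Assumption 1 holds and $z$ has finite moments of all orders. Let $D=\binom{n+m}{m}$. Then*
$$
\mathbb E J(\hat\pi)\le v_m+CL_xR\sqrt{d_xD\log(2d_x)/N}.
$$
*The rule $\hat p$ can be computed with $\operatorname{poly}(N,D,d_x)$ arithmetic operations, subgradient evaluations of $c$, and projections onto $\mathcal X$.*

The proof uses standard arguments and is given in Section EC.1. The substantial question is how large $m$ must be.

## 4. Finite-Sample Optimality

### 4.1. Main result

**Theorem 1.** *Suppose Assumptions 1 and 2 hold, and let $m\ge2$.*

*(i) We have $v_m-v^*\le14\,\Lambda\sqrt{\log m/m}$.*

*(ii) If $c$ is jointly convex, then $v_m-v^*\le12\,\Lambda'\log m/m$.*

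*(iii) Let $0<\epsilon\le1/2$. If*
$$m=\lceil C\epsilon^{-2}\log(1/\epsilon)\rceil\quad\text{and}\quad N\ge C\epsilon^{-2}d_x\log(2d_x)\,(n+1)^m,$$
*then $\mathbb EJ(\hat\pi)\le v^*+\epsilon\Lambda$. If $c$ is jointly convex, the same holds with $m=\lceil C\epsilon^{-1}\log(1/\epsilon)\rceil$ and $\Lambda'$ in place of $\Lambda$.*

The degree depends only on $\epsilon$. Nothing is assumed about the optimal policy, which may be discontinuous.

The proof considers an auxiliary decision maker who sees the data through a little Gaussian noise. Averaging her decisions over the noise gives a policy that is nearly a low-degree polynomial (Section 4.3). The noise costs her little, because she can use her observations to simulate, in real time, an exact copy of the process that stays close to the true path (Section 4.4).

### 4.2. Review of strongly log-concave distributions

A law $\mu$ with density $e^{-V}$ is *$\alpha$-strongly log-concave* if $V(w)-\alpha|w|^2/2$ is convex. We use three known facts.

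**(F1)** Coordinate marginals and conditionals of $\mu$ are $\alpha$-strongly log-concave. If $w\sim\mu$ and $\alpha=1$, then $w+\sqrt s\,G$ is $(1+s)^{-1}$-strongly log-concave (Brascamp and Lieb 1976).

**(F2)** The Poincaré and logarithmic Sobolev inequalities hold (see Bakry, Gentil and Ledoux 2014):
$$
\operatorname{Var}_\mu f\le\frac1\alpha\int|\nabla f|^2d\mu,\qquad
\mathrm{KL}(\nu\|\mu)\le\frac1{2\alpha}\int\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2d\nu .
$$

**(F3)** The Knothe–Rosenblatt map $\mathsf K$ transports $\mu$ to an absolutely continuous law $\nu$ by matching successive conditional quantiles. Its first $j$ outputs depend only on its first $j$ inputs. It satisfies (Bogachev, Kolesnikov and Medvedev 2005)
$$
\int|\mathsf K(w)-w|^2\,d\mu(w)\le\frac2\alpha\,\mathrm{KL}(\nu\|\mu).
$$

### 4.3. Polynomial approximation of smoothed functions

Let $w$ be a random vector with $\mathbb Ee^{a|w|^2}<\infty$ for some $a>0$. Put $y_s=w+\sqrt s\,G$, and let $\rho_s=e^{-V_s}$ be the density of $y_s$.

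**Definition 1.** A smooth function $\theta$ on $(0,\infty)$ is a *profile* of $w$ if $\theta'>0$, $\theta(0+)=0$, $\theta(s)/\log s\to1$ as $s\to\infty$, and
$$\nabla^2V_s\succeq-\frac{\theta''(s)}{\theta'(s)}\,I\qquad\text{for all }s>0 .$$

By (F1), every $1$-strongly log-concave vector has profile $\theta(s)=\log(1+s)$.

**Theorem 2.** *Suppose $w$ has profile $\theta$. For every $s>0$, integer $m\ge0$, and function $h$ with $\|h(y_s)\|_2<\infty$, there is a polynomial $p$ of degree at most $m$ such that*
$$
\big\|\mathbb E[h(y_s)\mid w]-p(w)\big\|_2\le e^{-(m+1)\theta(s)/2}\,\|h(y_s)\|_2 .
$$

For $1$-strongly log-concave $w$, the factor is $(1+s)^{-(m+1)/2}$. It is attained when $w$ is standard normal and $h$ is the Hermite polynomial of degree $m+1$ in $y_s/\sqrt{1+s}$.

*Proof.* We first prove the dual statement: if $g(w)$ is square integrable and orthogonal to all polynomials of degree at most $m$, then
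$$
H(s):=\big\|\mathbb E[g(w)\mid y_s]\big\|_2^2\le e^{-(m+1)\theta(s)}\|g(w)\|_2^2 .\tag{4}
$$
By translation, assume $\mathbb Ew=0$. The exponential moment makes polynomials dense in $L^2$, so we may assume that $g$ is a polynomial with $\|g(w)\|_2>0$. Then $H>0$, because Gaussian convolution is injective. Let $u(s,y)=\mathbb E[g(w)\mid y_s=y]$.

*Step 1: regularity.* Consider polynomials in $y$, $1/s$ and the conditional moments of $w$ given $y_s=y$. This class contains $u$ and the coordinates of $\nabla V_s=(y-\mathbb E[w\mid y_s=y])/s$. By Bayes' formula, it is closed under differentiation in $y$ and $s$. By the inequalities of Hölder and Jensen, each member has $L^1(\rho_s)$ norm locally bounded in $s>0$. This justifies the differentiations and integrations by parts below.

*Step 2: convexity.* Let $\mathcal A=\frac12\Delta-\nabla V_s\cdot\nabla$. Both $\rho_s$ and $u\rho_s$ solve the heat equation $\partial_s=\frac12\Delta$. Therefore
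$$(\partial_s-\mathcal A)u=0,\qquad(\partial_s-\mathcal A)\nabla u=-\nabla^2V_s\,\nabla u .$$
For any $f$ in the class of Step 1, integration by parts gives
$$
\frac d{ds}\int f^2\rho_s=\int\big(2f(\partial_s-\mathcal A)f-|\nabla f|^2\big)\rho_s .
$$
Put $\mathcal E=\int|\nabla u|^2\rho_s$ and $\mathcal Q=\int\langle\nabla^2V_s\nabla u,\nabla u\rangle\rho_s$. Applying the identity to $u$ and to its partial derivatives yields
$$
H'=-\mathcal E,\qquad H''=\int|\nabla^2u|^2\rho_s+2\mathcal Q .
$$
Let $\mathcal L=\Delta-\nabla V_s\cdot\nabla$. Bochner's identity states that $\int(\mathcal Lu)^2\rho_s=\int|\nabla^2u|^2\rho_s+\mathcal Q$. Also $\mathcal E=-\int u\,\mathcal Lu\,\rho_s$, so $\int(\mathcal Lu)^2\rho_s\ge\mathcal E^2/H$ by Cauchy–Schwarz. Hence
$$
H''\ge\frac{\mathcal E^2}H+\mathcal Q\ge\frac{(H')^2}{H}+\frac{\theta''}{\theta'}H' .
$$
Equivalently, $(\log H)'/\theta'$ is nondecreasing. Thus $\log H$ is a convex function of the variable $\theta$.

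*Step 3: decay at infinity.* Let $t=1/s$ and $K(w,\eta)=\exp(\sqrt t\langle\eta,w\rangle-t|w|^2/2)$. Given $w$, the vector $y_s/\sqrt s$ has density $K(w,\cdot)\varphi$. Therefore
$$
H(s)=\int\frac{(\mathbb E[g(w)K(w,\eta)])^2}{\mathbb EK(w,\eta)}\,\varphi(\eta)\,d\eta .
$$
By Jensen's inequality, the denominator is at least $e^{-t\mathbb E|w|^2/2}$. Also $\int K(w,\eta)K(w',\eta)\varphi(\eta)\,d\eta=e^{t\langle w,w'\rangle}$. With $w'$ an independent copy of $w$, we obtain
$$
H(s)\le e^{t\mathbb E|w|^2/2}\ \mathbb E\big[g(w)g(w')e^{t\langle w,w'\rangle}\big].
$$
Expand the last exponential in $t$. The terms of order at most $m$ have expectation zero by orthogonality. The remainder is $O(t^{m+1})$ by the exponential moment. Thus $H(s)=O(s^{-(m+1)})$ as $s\to\infty$. The implied constant may depend on $g$ and on the dimension, but only the exponent will be used.

*Step 4: conclusion.* Since $\theta(s)/\log s\to1$, Step 3 gives
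$$\limsup_{s\to\infty}\frac{\log H(s)}{\theta(s)}\le-(m+1).$$
By Step 2, the slope of $\log H$ with respect to $\theta$ is therefore at most $-(m+1)$ everywhere. For $0<s_0<s$ we get $H(s)\le H(s_0)e^{-(m+1)(\theta(s)-\theta(s_0))}$. Since $H(s_0)\le\|g(w)\|_2^2$, letting $s_0\to0$ proves (4).

Finally, let $f(w)=\mathbb E[h(y_s)\mid w]$. Let $p$ be its orthogonal projection onto polynomials of degree at most $m$, and put $g=f-p$. Then
$$
\|g(w)\|_2^2=\mathbb E[f(w)g(w)]=\mathbb E\big[h(y_s)\,\mathbb E[g(w)\mid y_s]\big].
$$
Cauchy–Schwarz and (4) complete the proof. ∎

We now apply the theorem to policies. Suppose $z=Mw$ with $M$ invertible and lower triangular. Then $z_{[t]}$ and the corresponding prefix $w_{[t]}$ are linear functions of each other.

Fix $s$ and write $y=y_s$. A *noisy decision* is a random vector $X\in\mathcal X$ such that each $X_t$ is a function of $y_{[t]}$ and of a random seed $U$ independent of $(w,G)$. Define $\bar X(z)=\mathbb E[X\mid z]$. This is a policy: it is feasible because $\mathcal X$ is convex, and its $t$-th component depends only on $w_{[t]}$. Let $v^{(s)}$ be the infimum of $J(\bar X)$ over noisy decisions. By Jensen's inequality,
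$$J(\bar X)\le\mathbb E\,c(X,\xi).\tag{5}$$

**Lemma 1.** *If Assumption 1 holds and every $w_{[t]}$ has profile $\theta$, then*
$$v_m\le v^{(s)}+3L_xR\,e^{-(m+1)\theta(s)/2}.$$

*Proof.* Fix a noisy decision $X$ and let $h_t(y_{[t]})$ be the average of $X_t$ over $U$. Then $\bar X_t=\mathbb E[h_t(y_{[t]})\mid w_{[t]}]$ and $\sum_t\|h_t(y_{[t]})\|_2^2\le R^2$. Apply Theorem 2 to each coordinate of each $h_t$ and sum the squared errors. This gives $p\in\mathcal P_m$ with $\|\bar X-p\|_2\le Re^{-(m+1)\theta(s)/2}$. The claim follows because $\ell$ is $3L_x$-Lipschitz and equals $c$ on $\mathcal X$. ∎

### 4.4. The cost of observation noise

Under Assumption 2, let $M$ be the Cholesky factor of $\Sigma$. The law $\mu$ of $w=M^{-1}z$ has density $e^{-V}$ with $I\preceq\nabla^2V\preceq\kappa I$. Let $\mu_s$ be the law of $y$.

**Lemma 2.** *Under Assumptions 1 and 2, for $0<s\le1$,*
$$v^{(s)}\le v^*+7\kappa L_\xi\sigma\sqrt{s\,d_\xi}.$$
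*If $c$ is jointly convex, then also $v^{(s)}\le v^*+\kappa L_\xi\sigma s\sqrt n$.*

*Proof.* Differentiating the convolution that defines $\rho_s$ gives
$$
\nabla V_s(y)=\mathbb E[\nabla V(w)\mid y],\qquad
\nabla^2V_s(y)=\mathbb E[\nabla^2V(w)\mid y]-\operatorname{Cov}(\nabla V(w)\mid y).
$$
With (F1), this shows $0\preceq\nabla^2V_s\preceq\kappa I$. The law of $w$ given $y$ is $(1/s)$-strongly log-concave, and each $\partial_iV$ is $\kappa$-Lipschitz. So (F2) gives
$$
\|\partial_iV(w)-\partial_iV_s(y)\|_2^2\le\kappa^2s\qquad\text{for each }i.\tag{6}
$$

*First bound.* Split $w=(w_\gamma,w_\xi)$ and $y=(y_\gamma,y_\xi)$. We construct a copy $w'$ of $w$ in two steps.

1. Using the seed $U$, draw $w'_\gamma$ from the law of $w_\gamma$ given $y_\gamma$.
2. Let $w'_\xi$ be the image of $y_\xi$ under the Knothe–Rosenblatt map from $\mu_s(\cdot\mid y_\gamma)$ to $\mu(\cdot\mid w_\gamma=w'_\gamma)$.

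Then $(w',y_\gamma)$ has the same law as $(w,y_\gamma)$. Because the map is triangular, $w'_{[t]}$ is a function of $(y_{[t]},U)$.

The law $\mu_s(\cdot\mid y_\gamma)$ is $(1+s)^{-1}$-strongly log-concave. Apply (F3) and then (F2) conditionally on $(y_\gamma,U)$, and use the equality in law:
$$
\|w'_\xi-y_\xi\|_2\le(1+s)\,\big\|\nabla_\xi V(w)-\nabla_\xi V_s(y_\gamma,w_\xi)\big\|_2 .
$$
By (6), $\|\nabla_\xi V(w)-\nabla_\xi V_s(y)\|_2\le\kappa\sqrt{sd_\xi}$. Replacing $y$ by $(y_\gamma,w_\xi)$ adds at most $\kappa\|y_\xi-w_\xi\|_2=\kappa\sqrt{sd_\xi}$. Hence
$$\|w'_\xi-w_\xi\|_2\le4\kappa\sqrt{sd_\xi}+\sqrt{sd_\xi}\le5\kappa\sqrt{sd_\xi}.$$

Write $\xi=Bw_\gamma+Aw_\xi$. The matrix $[B\ A]$ has $d_\xi$ rows and operator norm $\sigma$, so $|B|^2\le\sigma^2d_\xi$. Given $y_\gamma$, the vectors $w_\gamma$ and $w'_\gamma$ are independent and identically distributed. By (F1) and (F2), their conditional covariance is at most $sI$. Thus $\|B(w'_\gamma-w_\gamma)\|_2^2\le2s\sigma^2d_\xi$. With $z'=(\gamma',\xi')=Mw'$, we conclude that
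$$\|\xi'-\xi\|_2\le7\kappa\sigma\sqrt{sd_\xi}.$$

For any policy $\pi$, the vector $X=\pi(z')$ is a noisy decision. Since $z'$ has the law of $z$, inequality (5) gives
$$
J(\bar X)\le\mathbb E\,c(\pi(z'),\xi)\le J(\pi)+7\kappa L_\xi\sigma\sqrt{sd_\xi}.
$$
Taking the infimum over $\pi$ proves the first bound.

*Second bound.* We show that
$$\mathrm{KL}(\mu\|\mu_s)\le\kappa^2s^2n/4.\tag{7}$$
Let $\mathcal I_s=\int|\nabla V_s|^2d\mu_s$. Integration by parts gives $\mathcal I_0=\int\Delta V\,d\mu\le\kappa n$, and (6) gives $0\le\mathcal I_0-\mathcal I_s\le\kappa^2sn$.

The laws $\mu_s$ are transported by the velocity field $\frac12\nabla V_s$. Hence $\mu$ and $\mu_s$ have a coupling with $L^2$ distance at most $\frac s2\sqrt{\mathcal I_0}$. Since $\nabla V_s$ is $\kappa$-Lipschitz,
$$
\int|\nabla V_s|^2d\mu\ge\mathcal I_s-\kappa s\sqrt{\mathcal I_s\mathcal I_0}\ge\mathcal I_0-2\kappa^2sn .
$$
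Using $\partial_sV_s=\frac12(\Delta V_s-|\nabla V_s|^2)$ and integrating by parts,
$$
\frac d{ds}\mathrm{KL}(\mu\|\mu_s)=\frac12\int\big(\langle\nabla V,\nabla V_s\rangle-|\nabla V_s|^2\big)d\mu
\le\frac14\Big(\mathcal I_0-\int|\nabla V_s|^2d\mu\Big)\le\frac{\kappa^2sn}2 .
$$
Jensen's inequality gives $V_s\le V+\kappa sn/2$, so the divergence tends to zero as $s\to0$. Integration proves (7).

Now let $w'$ be the image of $y$ under the Knothe–Rosenblatt map from $\mu_s$ to $\mu$. By (F3) and (7), $\|w'-y\|_2\le\kappa s\sqrt n$. Again put $z'=Mw'$ and $X=\pi(z')$. Let $\tilde\xi=[B\ A]y$, so that $\mathbb E[\tilde\xi\mid z]=\xi$. Joint convexity gives
$$
J(\bar X)\le\mathbb E\,c(X,\tilde\xi)\le J(\pi)+L_\xi\|\tilde\xi-\xi'\|_2\le J(\pi)+\kappa L_\xi\sigma s\sqrt n .\qquad∎
$$

### 4.5. Proof of main result

By (F1), every $w_{[t]}$ has profile $\log(1+s)$. Take $s=\min\{1,4\log m/m\}$. Then $(1+s)^{-(m+1)/2}\le s$. This is clear if $s=1$, and otherwise the left side is at most $e^{-sm/4}=1/m\le s$.

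Lemmas 1 and 2 now give
$$
v_m-v^*\le3L_xRs+7\kappa L_\xi\sigma\sqrt{sd_\xi}\le7\Lambda\sqrt s ,
$$
which proves (i). For jointly convex costs they give $v_m-v^*\le3\Lambda's$, which proves (ii). Part (iii) follows from Proposition 1 and $D\le(n+1)^m$. ∎

## 5. Implications and Limits for Single-Period Problems

Theorem 2 also applies to ordinary regression with high-dimensional covariates. Bizeul and Klartag (2025) relate the risk of polynomial regression to the rate at which polynomials approximate Lipschitz functions. The next result gives the Gaussian rate for every strongly log-concave design.

**Corollary 1.** *Let $w$ be $1$-strongly log-concave, let $f$ be Lipschitz, and let $m\ge1$. Some polynomial $p$ of degree at most $m$ satisfies*
$$\|f(w)-p(w)\|_2\le Cm^{-1/2}\|\nabla f(w)\|_2 .$$

*Proof.* Assume $\mathbb Ef(w)=0$ and $\|\nabla f(w)\|_2=1$. Let $s_j=2^j/m$ for $j\ge0$, and generate the $y_{s_j}$ by adding independent noise successively. Put $f_j=\mathbb E[f(w)\mid y_{s_j}]$. This is a reverse martingale, and $f_j\to0$ in $L^2$ by (4) with degree $0$. By (F2), $\|f(w)-f_j\|_2\le\sqrt{s_j}$, and hence $\|f_j-f_{j+1}\|_2\le\sqrt{s_{j+1}}$. We have
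$$f(w)=\mathbb E[f(w)-f_0\mid w]+\sum_{j\ge0}\mathbb E[f_j-f_{j+1}\mid w].$$
By the Markov property, Theorem 2 applies to the $j$-th summand with $h=\mathbb E[f_j-f_{j+1}\mid y_{s_j}]$. The distance from $f$ to the polynomials of degree at most $m$ is therefore at most
$$
\sqrt{s_0}+\sum_{j\ge0}\frac{\sqrt{s_{j+1}}}{(1+s_j)^{(m+1)/2}}
\le\frac1{\sqrt m}\Big(1+\sum_{j\ge0}\frac{2^{(j+1)/2}}{1+2^{j-1}}\Big).\qquad∎
$$

Single-period problems already show that the exponent in Theorem 1(iii) is nearly optimal. Take $T=d_\xi=1$, $\mathcal X=[-1,1]$ and $c(x,\xi)=-x\sin\xi$. Consider laws that satisfy Assumption 2 with $\Sigma=\frac32I$ and $\kappa=2$, so that $\Lambda<4$.

**Theorem 3.** *There is an absolute constant $c_0>0$ with the following property. Let $0<\epsilon<c_0$, and let $d_\gamma$ be sufficiently large in terms of $\epsilon$. Every method that uses $N\le d_\gamma^{\,c_0/\epsilon^2}$ sample paths has expected regret at least $\epsilon\Lambda$ under one of these laws.*

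The proof is in Section EC.2. It follows that the rate in Theorem 1(i) is sharp up to $\sqrt{\log m}$. Indeed, apply Theorem 3 to method (3) with $N=d_\gamma^{m+1}$ and $\epsilon$ a small multiple of $m^{-1/2}$. The estimation term in Proposition 1 vanishes as $d_\gamma\to\infty$, so $v_m-v^*\ge\epsilon\Lambda/2$ for some law.

## 6. Integer-Valued Data

Theorem 2 does not require log-concavity. Differentiating the formula for $\nabla V_s$ in Step 1 of its proof gives
$$\nabla^2V_s(y)=\frac Is-\frac{\operatorname{Cov}(w\mid y_s=y)}{s^2}.$$
If these covariances are at most $\kappa I$, then $w$ has profile
$$\theta(s)=\int_0^se^{-\kappa/\tau}\,\frac{d\tau}\tau.\tag{8}$$

**Assumption 3 (Weak dependence).** The vector $z$ takes finitely many values in $\mathbb Z^n$. For some $\kappa\ge1$ and all $t$, $s$ and $y$,
$$\operatorname{Cov}\big(z_{[t]}\mid z_{[t]}+\sqrt s\,G=y\big)\preceq\kappa I .$$

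This conditioning reweights each coordinate separately. For binary data, the assumption therefore holds whenever the covariance is bounded under all external fields. Ising models whose interaction matrix has small operator norm have this property (Eldan, Koehler and Zeitouni 2022), even when every period interacts with every other.

**Theorem 4.** *Suppose Assumptions 1 and 3 hold, and*
$$c(x,\xi)=c_1(x_1,\xi_1)+\sum_{t=2}^Tc_t(x_{t-1},x_t,\xi_{t-1},\xi_t),$$
*where each $c_t$ is continuous and takes values in $[0,1]$ at feasible decisions. Let $r\ge2$ be such that each $\xi_t$ has dimension at most $r$, $d_\gamma\le rT$, and $L_xR\le rT$. If $0<\epsilon\le1/2$ and $m\ge(r/\epsilon)^{C\kappa}$, then $v_m-v^*\le\epsilon T$.*

The proof is in Section EC.3. By Proposition 1, for fixed $r$, $\kappa$ and $\epsilon$, program (3) attains regret $2\epsilon$ per period with data and computation polynomial in $T$ and $d_x$.

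## 7. Conclusion

For well-conditioned log-concave data, the degree needed for a near-optimal decision rule depends only on the accuracy. A similar statement holds for weakly dependent integer-valued data. In both cases one convex program gives a near-optimal policy in polynomial time from historical paths alone. The exponent grows as the accuracy is tightened, and Theorem 3 shows that this is unavoidable. We leave open the optimal exponent for jointly convex costs, and the extension to problems without complete recourse.

## References

Backhoff J, Bartl D, Beiglböck M, Wiesel J (2022) Estimating processes in adapted Wasserstein distance. *Ann. Appl. Probab.* 32.

Backhoff J, Beiglböck M, Lin Y, Zalashko A (2017) Causal transport in discrete time and applications. *SIAM J. Optim.* 27.

Bakry D, Gentil I, Ledoux M (2014) *Analysis and Geometry of Markov Diffusion Operators*. Springer.

Bampou D, Kuhn D (2011) Scenario-free stochastic programming with polynomial decision rules. *IEEE Conf. Decision and Control*.

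Bertsimas D, Iancu D, Parrilo P (2011) A hierarchy of near-optimal policies for multistage adaptive optimization. *IEEE Trans. Automat. Control* 56.

Bertsimas D, McCord C, Sturt B (2019) Dynamic optimization with side information. arXiv:1907.07307.

Bizeul P, Klartag B (2025) Entropy and learning of Lipschitz functions under log-concave measures. Preprint.

Bogachev V, Kolesnikov A, Medvedev K (2005) Triangular transformations of measures. *Sb. Math.* 196.

Brascamp H, Lieb E (1976) On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

Cetin S, Chen Y, Goldberg D (2025) Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.

Eldan R, Koehler F, Zeitouni O (2022) A spectral condition for spectral gap: fast mixing in high-temperature Ising models. *Probab. Theory Related Fields* 182.

Kalai A, Klivans A, Mansour Y, Servedio R (2008) Agnostically learning halfspaces. *SIAM J. Comput.* 37.

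Klartag B, Putterman E (2023) Spectral monotonicity under Gaussian convolution. *Ann. Fac. Sci. Toulouse Math.* 32.

Kuhn D, Wiesemann W, Georghiou A (2011) Primal and dual linear decision rules in stochastic and robust optimization. *Math. Program.* 130.

Lasry JM, Lions PL (1986) A remark on regularization in Hilbert spaces. *Israel J. Math.* 55.

Park H, Hanasusanto G (2024) Sample complexity of data-driven multistage stochastic programming under Markovian uncertainty. Preprint.

van der Vaart A, Wellner J (1996) *Weak Convergence and Empirical Processes*. Springer.

Zhang J, Jaillet P (2025) Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. Preprint.

# Electronic Companion

## EC.1. Proof of Proposition 1

*Estimation.* By (2) and the choice of $\hat p$, the expected in-sample cost of $\hat\pi$ is at most $v_m+L_xR/\sqrt N$. It remains to bound the expected uniform deviation between sample means and true means over the functions
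$$f_p(z)=c(\mathsf r(p(z)),\xi)-c(0,\xi),\qquad p\in\mathcal P_m .$$
These are bounded in absolute value by $L_xR$.

Each coordinate of $p$ ranges over a vector space of dimension at most $D$. After clipping, it ranges over a VC-subgraph class of index $O(D)$ that is bounded by $R$. Under any probability measure, and for $0<\delta\le1$, this class has an $L^2$ cover of radius $\delta R/\sqrt{d_x}$ and size $(C\sqrt{d_x}/\delta)^{CD}$ (van der Vaart and Wellner 1996, Theorem 2.6.7).

Projection onto $\mathcal X$ is nonexpansive. Hence $\{f_p\}$ has metric entropy at most $Cd_xD\log(C\sqrt{d_x}/\delta)$ at radius $\delta L_xR$. The entropy integral bound (ibid., Theorem 2.14.1) gives expected deviation at most $CL_xR\sqrt{d_xD\log(2d_x)/N}$.

*Computation.* The vector $(x^i)_{i\le N}=(p(z^i))_{i\le N}$ ranges over a linear subspace. Give it the norm $(N^{-1}\sum_i|x^i|^2)^{1/2}$ and compute an orthonormal basis. The objective of (3) is $3L_x$-Lipschitz in this norm.

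We have $\ell(x,\xi)\ge c(0,\xi)+L_x|x|-2L_xR$. Comparison with $p=0$ shows that a minimizer exists and satisfies $N^{-1}\sum_i|x^i|\le2R$. Its norm is therefore at most $2R\sqrt N$. The subgradient method reaches accuracy $L_xR/\sqrt N$ in $36N^2$ iterations. ∎

## EC.2. Proof of Theorem 3

Write $d=d_\gamma$. Fix an integer $k\ge2$, put $K=\binom dk$, and let $d\to\infty$. Constants $C_k$ depend only on $k$. Let $\gamma$ be standard Gaussian and let $(\omega_S)_{|S|=k}$ be independent uniform signs. With $\gamma^S=\prod_{i\in S}\gamma_i$, define
$$F(\gamma)=K^{-1/2}\sum_{|S|=k}\omega_S\gamma^S .$$
Then $\mathbb EF^2=1$ and $\mathbb E|\nabla F|^2=k$. By the law of large numbers for U-statistics, $K^{-1}\sum_S(\gamma^S)^2\to1$ in probability. Khintchine's inequality therefore gives $\mathbb E|F|\ge1/2$ for large $d$.

*Step 1: the Hessian is usually small.* Fix $\gamma$ with $|\gamma|^2\le2d$, a unit vector $u$, and $2\le j\le k$. Then
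$$
\nabla^jF(\gamma)[u,\dots,u]=j!\,K^{-1/2}\sum_S\omega_S\sum_{B\subset S,\,|B|=j}u^B\gamma^{S\setminus B}.
$$
By Cauchy–Schwarz, the squared coefficients of the signs sum to at most $C_kK^{-1}|\gamma|^{2(k-j)}\le C_kd^{-j}$.

By polarization, the operator norm of a symmetric $j$-linear form is at most $C_k$ times its largest absolute diagonal value on a suitable net of $C_k^d$ unit vectors. Hoeffding's inequality and a union bound thus give $\|\nabla^jF(\gamma)\|_{\rm op}\le C_kd^{(1-j)/2}$ with probability tending to one. By Taylor's formula, with probability tending to one, $\|\nabla^2F\|_{\rm op}\le1$ throughout the unit ball around $\gamma$.

Let $A_\omega$ be the set of $\gamma$ that have this last property and also satisfy $|F(\gamma)|\le20$ and $|\nabla F(\gamma)|\le20\sqrt k$. By Markov's inequality, $\mathbb P(\gamma\notin A_\omega)\le1/100$ for large $d$. Hence
$$\mathbb E\big[|F|\,\mathbf 1\{\gamma\notin A_\omega\}\big]\le1/10 .$$

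*Step 2: the distributions.* In any dimension, a bounded $1$-Lipschitz function is uniformly within $1/8$ of a $1$-Lipschitz function with $C$-Lipschitz gradient (Lasry and Lions 1986). Apply this to $\min\{1,\operatorname{dist}(\cdot,A_\omega)\}$ and mollify, keeping the error below $1/4$. Compose the result with a fixed smooth cutoff that equals $1$ below $1/4$ and $0$ above $3/4$.

We obtain a smooth $\chi:\mathbb R^d\to[0,1]$ that equals $1$ on $A_\omega$ and vanishes at distance at least $1$ from $A_\omega$. Its gradient and the operator norm of its Hessian are at most $C$.

Put $g=ak^{-1/2}\chi F$. Then $|g|$, $|\nabla g|$ and $\|\nabla^2g\|_{\rm op}$ are everywhere at most $Ca$. Consider the density
$$\varphi(\gamma)\varphi(\xi)\big(1+g(\gamma)\sin\xi\big).$$
For a small absolute constant $a>0$, we have $|g|\le1/2$, and the Hessian of the negative log-density lies between $\frac23I$ and $\frac43I$. So Assumption 2 holds with the stated parameters.

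Let $\beta=\int\sin^2(\xi)\varphi(\xi)\,d\xi$. Under this law, $J(\pi)=-\beta\,\mathbb E_\gamma[\pi g]$ and $v^*=-\beta\,\mathbb E_\gamma|g|$. The regret of a learned policy $\hat\pi$, averaged over $\omega$ and the data, is therefore
$$
\frac{\beta a}{\sqrt k}\,\mathbb E\big[\chi\,(|F|-\hat\pi F)\big]\ge\frac{\beta a}{\sqrt k}\Big(\frac12-\frac2{10}-\mathbb E[\hat\pi F]\Big).\tag{9}
$$

*Step 3: the data reveal too little.* Let $\hat\pi_S=\mathbb E_\gamma[\hat\pi(\gamma)\gamma^S]$ and $W=\sum_S\omega_S\hat\pi_S$. Bessel's inequality gives $\sum_S\hat\pi_S^2\le1$.

Let $P$ be the joint law of $\omega$, the data and the method's randomness. Let $Q$ be the corresponding law when the data are standard Gaussian and independent of $\omega$. Each sample has likelihood ratio at most $2$, so $\mathrm{KL}(P\|Q)\le N$. Under $Q$ we have $\mathbb E_Qe^{\lambda W}\le e^{\lambda^2/2}$. The variational formula for relative entropy gives $\mathbb E_PW\le\sqrt{2N}$, and hence $\mathbb E[\hat\pi F]\le\sqrt{2N/K}$.

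If $N\le d^{k-1}$, this tends to zero. The average regret in (9) is then at least $\beta a/(5\sqrt k)$ for large $d$, so the same bound holds for some $\omega$. Take $k=\lfloor(\beta a/(20\epsilon))^2\rfloor$. The regret is at least $4\epsilon\ge\epsilon\Lambda$. For a small enough $c_0$, we have $k\ge2$ and $k-1\ge c_0/\epsilon^2$ whenever $\epsilon<c_0$. ∎

## EC.3. Proof of Theorem 4

Take $w=z$, so that every prefix has profile (8). We prove the bound $4\epsilon T$; the theorem follows by rescaling $\epsilon$. Put $b=\lceil1/\epsilon\rceil$ and $\eta=\epsilon^2/(br)$, and let $\mathsf H$ denote Shannon entropy.

*Step 1: rounding.* Round each coordinate of $y_s$ to the nearest integer. The result is $\hat z=z+e$, where $e$ is independent of $z$ and has i.i.d. coordinates. For $s\le1$, the Gaussian tail bound and the inequality $-q\log q\le\min\{\sqrt q,1-q\}$ show that $\mathbb P(e_i\ne0)$ and $\mathsf H(e_i)$ are at most $Ce^{-1/(16s)}$. Choose $s\le1$ so that both are at most $\eta$ and $1/s\le C\log(r/\epsilon)$.

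*Step 2: blocks.* Divide the stages into consecutive blocks of length $b$, the last possibly shorter. Let $b_j$ be the length of block $j$, and let $\Xi_j$ collect its $\xi_t$. In every block after the first, delete the cost term of the first stage. This lowers the cost of any feasible decision sequence by between $0$ and $T/b$, and it decouples the blocks.

Let $\phi_j(Q)$ be the optimal expected remaining cost of block $j$ when $\Xi_j$ has law $Q$, over rules that are non-anticipative within the block. Then $|\phi_j(Q)-\phi_j(Q')|\le b_j\,\mathrm{TV}(Q,Q')$, where $\mathrm{TV}$ is total variation distance.

Let $z_{<j}$ be all data before block $j$, including $\gamma$. Let $Q_j$ be the law of $\Xi_j$ given $z_{<j}$, and let $\hat Q_j$ be its law given $\hat z_{<j}$. Conditioning on $z_{<j}$ shows that $v^*\ge\sum_j\mathbb E\phi_j(Q_j)$.

Define a noisy decision $X$ by using, in block $j$, an optimal rule for $\hat Q_j$ applied to the rounded observations $\hat\Xi_j$. Outside the support of $\hat Q_j$ the rule is extended arbitrarily. Since $\mathbb P(\hat\Xi_j\ne\Xi_j)\le br\eta$,
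$$
\mathbb E\,c(X,\xi)\le v^*+\frac Tb+Tbr\eta+\sum_jb_j\,\mathbb E\,\mathrm{TV}(Q_j,\hat Q_j).\tag{10}
$$

*Step 3: lost information.* The noise is independent of $z$, and adding independent noise cannot decrease entropy. Therefore
$$
\mathbb E\,\mathrm{KL}(Q_j\|\hat Q_j)=\mathsf H(\Xi_j\mid\hat z_{<j})-\mathsf H(\Xi_j\mid z_{<j})
\le\mathsf H(\hat\Xi_j\mid\hat z_{<j})-\mathsf H(\Xi_j\mid z_{<j}).
$$
Sum over $j$, using the chain rule and $\mathsf H(\hat\gamma)\ge\mathsf H(\gamma)$:
$$
\sum_j\mathbb E\,\mathrm{KL}(Q_j\|\hat Q_j)\le\mathsf H(\hat z)-\mathsf H(z)\le\mathsf H(e)\le2rT\eta .
$$
By the inequalities of Pinsker and Cauchy–Schwarz, the last sum in (10) is at most $\sqrt{bT}\sqrt{rT\eta}=\epsilon T$. With (5), this gives $v^{(s)}\le v^*+3\epsilon T$.

*Step 4: the degree.* By (8), $\theta(s)\ge e^{-2\kappa/s}\log2\ge(\epsilon/r)^{C\kappa}$. Lemma 1 gives
$$v_m\le v^*+3\epsilon T+3rT\,e^{-(m+1)\theta(s)/2}.$$
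The last term is at most $\epsilon T$ once $m\ge(r/\epsilon)^{C\kappa}$ with a larger absolute constant $C$. ∎
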